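\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Remark}{Remark}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Mo}{Mo}
\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\self}{\mathrm{self}}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\numberwithin{equation}{section}

\begin{document}
\title{A Short Proof of the Instance-Specific Sharp Rates\\ for Constrained Least Squares in the Sequence Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shang recently determined, up to constants and in the nondegenerate regime, the risk of least squares over an $\ell_q$ ellipsoid at every signal. We give a short proof of this theorem from two observations. First, the signed square root of the duality gap of the projection is $1$-Lipschitz, and some deterministic penalty level gives it mean zero. The expected gap is then a variance, which the Poincar\'e inequality bounds. Second, one pointwise inequality gives both the upper and the lower bound on the risk of a scalar shrinkage rule. The proof needs no data-dependent Lagrange multiplier, no waist inequality and no decomposition of the feature space. It also covers $\ell_1$ balls, the bodies $kB_1^N\cap B_\infty^N$, and symmetric noise with a Poincar\'e inequality.
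\end{abstract}

\section{Introduction}

Fix a closed convex set $T\subset\bR^N$ and a signal $\beta^\star\in T$. In the Gaussian sequence model one observes $y=\beta^\star+\xi$ with $\xi\sim\mathcal N(0,\sigma_\xi^2I_N)$ and $\sigma_\xi>0$. The constrained least squares estimator (LSE) is the Euclidean projection $\hat\beta=\Proj_T[y]$. An \emph{instance-specific sharp rate} is a quantity $r_\star^2$ such that
\[
\bE\|\hat\beta-\beta^\star\|_2^2\asymp r_\star^2
\]
at the given signal, rather than at the worst signal in $T$.

Chatterjee \cite{Cha14} described such a rate for every $T$ through localized Gaussian widths, which are usually hard to compute. The worst-case risk over $\ell_q$ balls is studied in \cite{PN24,AJPU25}. Shang \cite{Sha26} found an explicit instance-specific rate for $\ell_q$ ellipsoids, restated as Theorem~\ref{thm:lq} below. His proof, the only one we know of, introduces a penalized estimator $\tilde\beta$ with a deterministic penalty level, shows that
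\begin{equation}\label{eq:intro}
\bE\|\hat\beta-\tilde\beta\|_2^2\le\sigma_\xi^2,
\end{equation}
and evaluates the risk of $\tilde\beta$ one coordinate at a time.

To reach \eqref{eq:intro}, he constructs the Lagrange multiplier of the projection from the KKT conditions and proves that it is continuous in $y$. He bounds a duality gap by the squared distance from $y$ to a level set of this multiplier, using the differential calculus of Moreau envelopes. A level set close to $y$ is supplied by Gromov's Gaussian waist theorem or, at the cost of a factor $2$, by a median argument and the Poincar\'e inequality. The penalty level is identified by Danskin's theorem. The lower bound for $\tilde\beta$ takes three further lemmas, organized around the Feature Space Decomposition. We keep the estimator $\tilde\beta$ and replace both parts of its analysis.
\begin{framed}
\noindent We prove the full theorem from strong convexity, monotonicity, the intermediate value theorem and the fact that a $1$-Lipschitz function of $y$ has variance at most $\sigma_\xi^2$.
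\end{framed}

\subsection{Structure of this work}
Section~\ref{sec:main} states the results and records what is borrowed. Section~\ref{sec:proof} contains the entire proof for the ellipsoid. The appendices treat the other constraint sets and non-Gaussian noise. The results of \cite{Sha26} on isotonic regression have a separate elementary proof there and are not discussed here.

\subsection{Notation}
We write $B_q^N$ for the unit ball of $\|\cdot\|_q$, $\dist$ for Euclidean distance and $t_+=\max\{t,0\}$. We set $\sign(0)=0$. The relation $A\asymp_qB$ means that each side is at most a constant times the other, with a constant depending only on $q$.

\section{Main Results}\label{sec:main}

Each constraint set below has the form $T=\{\beta\in K:\Psi(\beta)\le0\}$ with $K$ and $\Psi$ convex. Following \cite{Sha26}, for $\lambda\ge0$ and $x\in\bR^N$ put
\begin{gather*}
\Mo(\lambda,x)=\min_{\beta\in K}\Bigl\{\tfrac12\|x-\beta\|_2^2+\lambda\Psi(\beta)\Bigr\},\\
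d_\lambda(x)=\tfrac12\dist^2(x,T)-\Mo(\lambda,x)+\lambda\Psi(\Proj_T[x]).
\end{gather*}

\paragraph{$\ell_q$ ellipsoid.}
Let $1<q<\infty$ and $\Sigma=\diag(\sigma_1,\dots,\sigma_N)$ with all $\sigma_j>0$. Take $K=\bR^N$ and $\Psi(\beta)=\frac1q(\|\Sigma^{-1/2}\beta\|_q^q-1)$, so that $T=\Sigma^{1/2}B_q^N$. Let
\[
\eta_{\lambda,j}(t)=\argmin_{u\in\bR}\Bigl\{\tfrac12(t-u)^2+\tfrac\lambda q\sigma_j^{-q/2}|u|^q\Bigr\}.
\]

\begin{Theorem}[{\cite[Theorem 2]{Sha26}}]\label{thm:lq}
The function $\lambda\mapsto\bE d_\lambda(y)$ has a unique minimizer $\lambda_\self$ on $[0,\infty)$, and $\lambda_\self$ is the unique solution of
\begin{equation}\label{eq:cal}
\sum_{j=1}^N\sigma_j^{-q/2}\,\bE|\eta_{\lambda,j}(y_j)|^q=\bE\min\Bigl\{1,\sum_{j=1}^N\sigma_j^{-q/2}|y_j|^q\Bigr\}.
\end{equation}
Set
\begin{equation}\label{eq:rate}
r_\star^2=\sum_{j=1}^N\min\Bigl\{|\beta_j^\star|^2,\frac{\lambda_\self^2}{\sigma_j^q}|\beta_j^\star|^{2q-2}\Bigr\}
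+\sum_{j=1}^N\min\Bigl\{\sigma_\xi^2,\Bigl(\frac{\sigma_j^{q/2}\sigma_\xi}{\lambda_\self}\Bigr)^{2/(q-1)}\Bigr\}.
\end{equation}
For some $c,C,C'>0$ depending only on $q$, the condition $r_\star\ge C'\sigma_\xi$ implies
\[
cr_\star^2\le\bE\|\hat\beta-\beta^\star\|_2^2\le Cr_\star^2.
\]
\end{Theorem}

\paragraph{$\ell_1$ ball and $k$-interpolated body.}
Let $\rho>0$ and $0<a\le\infty$. Take $K=\{\beta\in\bR^N:\|\beta\|_\infty\le a\}$ and $\Psi(\beta)=\|\beta\|_1-\rho$. Then $T=\rho B_1^N$ when $a=\infty$, and $T=kB_1^N\cap B_\infty^N$ when $(\rho,a)=(k,1)$. Let $\eta_\lambda(t)=\sign(t)\min\{a,(|t|-\lambda)_+\}$.

\begin{Theorem}[{\cite[Theorems 3 and 4]{Sha26}}]\label{thm:l1}
For these sets the conclusions of Theorem~\ref{thm:lq} hold with absolute constants, once \eqref{eq:cal} and \eqref{eq:rate} are replaced by
\begin{gather}
\sum_{j=1}^N\bE|\eta_\lambda(y_j)|=\bE\min\Bigl\{\rho,\sum_{j=1}^N\min\{a,|y_j|\}\Bigr\},\label{eq:cal1}\\
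r_\star^2=\sum_{j=1}^N\min\Bigl\{\min\{|\beta_j^\star|^2,\lambda_\self^2\}+\sigma_\xi^2,\ |\beta_j^\star|^2+\bE\,\eta_{\lambda_\self}(\xi_j)^2\Bigr\}.\label{eq:rate1}
\end{gather}
\end{Theorem}

\subsection{Comments}

\begin{Remark}\label{rem:noise}
Suppose instead that $\xi$ is symmetric, has covariance $\sigma_\xi^2I_N$, and satisfies $\Var h(\xi)\le C_{\mathrm P}\sigma_\xi^2\,\bE\|\nabla h(\xi)\|_2^2$ for Lipschitz $h$. As in \cite[Remark 1]{Sha26}, both theorems remain true with constants that also depend on $C_{\mathrm P}$; see Appendix~\ref{app:noise}. Our proof gives \eqref{eq:intro} with right side $C_{\mathrm P}\sigma_\xi^2$, where \cite[Remark 3]{Sha26} has $2C_{\mathrm P}\sigma_\xi^2$.
\end{Remark}

The theorems, the surrogate $\tilde\beta$ and the inequalities \eqref{eq:gap} are Shang's. The estimates in Section~\ref{sec:end} are his Lemma 15 in a shorter form. Everything we take from \cite{Sha26} is proved again below.

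The first new step is to apply the Poincar\'e inequality to the signed root of the duality gap itself, after centering it by the choice of the penalty level (Section~\ref{sec:surrogate}). This removes the multiplier and its level sets from the proof. That the square root of a nonnegative function with Lipschitz gradient is Lipschitz is classical; compare Glaeser \cite{Gla63}. The segment argument that allows a sign to be attached is used for a distance function in \cite[Lemma 11]{Sha26}. For descent cones, the cost of replacing a random multiplier by a deterministic one was bounded earlier in \cite[Section 4]{ALMT14} and \cite[Proposition 1]{FM14}. Oymak and Hassibi \cite{OH16} relate those quantities to constrained and penalized denoising.

The second new step is the pointwise Lemma~\ref{lem:scalar}, which replaces Section 3.4, Lemmas 4--6 and Proposition 4 of \cite{Sha26}. Its upper half is a pointwise form of estimates made there. Its lower half reduces the lower bound on the risk to one line of monotonicity. For soft thresholding, two-sided risk bounds of this kind are classical \cite[Chapter 8]{Joh19}.

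\section{Proof for the \texorpdfstring{$\ell_q$}{lq} ellipsoid}\label{sec:proof}

\subsection{Preliminaries}

The one result we quote is the Gaussian Poincar\'e inequality \cite[Section 3.7]{BLM13}, in the form
\begin{equation}\label{eq:poincare}
\Var f(y)\le\sigma_\xi^2\qquad\text{for every $1$-Lipschitz }f:\bR^N\to\bR.
\end{equation}

Let $L_\lambda(x,\beta)=\frac12\|x-\beta\|_2^2+\lambda\Psi(\beta)$, and let $p_\lambda(x)$ be its minimizer over $\beta\in K$. Thus $\Mo(\lambda,x)=L_\lambda(x,p_\lambda(x))$ and $d_\lambda(x)=L_\lambda(x,\Proj_T[x])-\Mo(\lambda,x)$. Since $L_\lambda(x,\cdot)$ is $1$-strongly convex,
\begin{equation}\label{eq:sc}
L_\lambda(x,\beta)\ge\Mo(\lambda,x)+\tfrac12\|\beta-p_\lambda(x)\|_2^2\qquad(\beta\in K).
\end{equation}
The minimization splits over coordinates, so $p_\lambda(x)=(\eta_{\lambda,j}(x_j))_{j\le N}$. Each $\eta_{\lambda,j}$ is odd, and for $t\ge0$ the number $u=\eta_{\lambda,j}(t)$ is the nonnegative root of
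\begin{equation}\label{eq:root}
u+\lambda\sigma_j^{-q/2}u^{q-1}=t.
\end{equation}
This equation shows that $\eta_{\lambda,j}(t)$ and $t-\eta_{\lambda,j}(t)$ are nondecreasing in $t$ and continuous in $(\lambda,t)$. It also shows that, for $t>0$, $\eta_{\lambda,j}(t)$ decreases strictly from $t$ to $0$ as $\lambda$ goes from $0$ to $\infty$.

\begin{Lemma}\label{lem:cal}
Equation \eqref{eq:cal} has a unique solution. It is positive and is the unique minimizer of $\lambda\mapsto\bE d_\lambda(y)$.
\end{Lemma}
\begin{proof}
By dominated convergence, the left side of \eqref{eq:cal} is continuous and decreases strictly from $\bE\|\Sigma^{-1/2}y\|_q^q$ to $0$. The right side lies strictly between these values, so there is a unique solution $\lambda$, and $\lambda>0$.

Points outside $T$ project to its boundary, so $\Psi(\hat\beta)=\min\{0,\Psi(y)\}$. Hence \eqref{eq:cal} says that $\bE\Psi(p_\lambda(y))=\bE\Psi(\hat\beta)$. Therefore $\bE[L_\mu(y,\hat\beta)-L_\mu(y,p_\lambda(y))]$ does not depend on $\mu\ge0$, and equals its value $\bE d_\lambda(y)$ at $\mu=\lambda$. By \eqref{eq:sc},
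\[
\bE d_\mu(y)-\bE d_\lambda(y)=\bE\bigl[L_\mu(y,p_\lambda(y))-\Mo(\mu,y)\bigr]\ge\tfrac12\bE\|p_\lambda(y)-p_\mu(y)\|_2^2.
\]
The last term vanishes only if $\mu$ also solves \eqref{eq:cal}, that is, only if $\mu=\lambda$.
\end{proof}

\subsection{Surrogate estimator: the signed root of the duality gap}\label{sec:surrogate}

Let $\tilde\beta=p_{\lambda_\self}(y)$.

\begin{Proposition}\label{prop:surrogate}
We have $\bE\|\hat\beta-\tilde\beta\|_2^2\le\sigma_\xi^2$.
\end{Proposition}

For $\mu\ge0$, let $g_\mu(x)=\dist^2(x,T)-2\Mo(\mu,x)$. This is twice the duality gap of the projection problem at the dual variable $\mu$. By \eqref{eq:sc}, and because $\Psi\le0$ on $T$,
\begin{equation}\label{eq:gap}
\|\Proj_T[x]-p_\mu(x)\|_2^2\le2d_\mu(x)\le g_\mu(x).
\end{equation}
Moreover,
\begin{equation}\label{eq:zero}
g_\mu(x)=0\quad\text{if }p_\mu(x)\in T\text{ and }\mu\Psi(p_\mu(x))=0,
\end{equation}
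since then $2\Mo(\mu,x)=\|x-p_\mu(x)\|_2^2\ge\dist^2(x,T)$. Define the signed root
\[
f_\mu(x)=\sign\bigl(\Psi(p_\mu(x))\bigr)\sqrt{g_\mu(x)}.
\]
By \eqref{eq:zero}, the continuous function $g_\mu(x)$ vanishes wherever the continuous function $\Psi(p_\mu(x))$ does. Hence $f_\mu^2=g_\mu$, and $f_\mu(x)$ is continuous in $(\mu,x)$.

\begin{Lemma}\label{lem:lip}
For every $\mu\ge0$, the function $f_\mu$ is $1$-Lipschitz.
\end{Lemma}
\begin{proof}
Fix $x,h\in\bR^N$, and put $u=\Proj_T[x]$, $v=p_\mu(x)$ and $w=p_\mu(x+h)$. Using $u\in T$, then \eqref{eq:sc}, then \eqref{eq:gap}, we get
\begin{align*}
g_\mu(x+h)&\le\|x+h-u\|_2^2-2L_\mu(x+h,w)\\
&=\|x-u\|_2^2-2L_\mu(x,w)+2\langle h,w-u\rangle\\
&\le g_\mu(x)-\|w-v\|_2^2+2\langle h,w-v\rangle+2\langle h,v-u\rangle\\
&\le g_\mu(x)+\|h\|_2^2+2\|h\|_2\sqrt{g_\mu(x)}.
\end{align*}
So $|f_\mu|=\sqrt{g_\mu}$ is $1$-Lipschitz, which settles all pairs $x,x'$ with $f_\mu(x)f_\mu(x')\ge0$. For any other pair, $f_\mu$ has a zero $z$ on the segment $[x,x']$, and
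\[
|f_\mu(x)|+|f_\mu(x')|\le\|x-z\|_2+\|z-x'\|_2=\|x-x'\|_2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:surrogate}]
Since $p_\mu(0)=0$ and $\Psi(0)<0$, we have $f_\mu(0)=-\sqrt{2\mu|\Psi(0)|}$. Lemma~\ref{lem:lip} gives $|f_\mu(y)-f_\mu(0)|\le\|y\|_2$. Thus $\mu\mapsto\bE f_\mu(y)$ is continuous, by dominated convergence, and tends to $-\infty$ as $\mu\to\infty$. Also $f_0\ge0$ by \eqref{eq:zero}. So there is a $\mu\ge0$ with $\bE f_\mu(y)=0$. For this $\mu$, by \eqref{eq:gap}, Lemma~\ref{lem:cal} and \eqref{eq:poincare},
\[
\bE\|\hat\beta-\tilde\beta\|_2^2\le2\bE d_{\lambda_\self}(y)\le2\bE d_\mu(y)\le\bE f_\mu(y)^2=\Var f_\mu(y)\le\sigma_\xi^2.\qedhere
\]
\end{proof}

\subsection{Upper and lower bounds in one coordinate}

\begin{Lemma}\label{lem:scalar}
Let $\eta,\zeta:\bR\to\bR$ be odd and nondecreasing, with $\eta(t)+\zeta(t)=t$ for all $t$. For $b,z\in\bR$, put $m=\max\{|\zeta(b)|,|\eta(z)|\}$. Then
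\[
m\,\mathbf 1_{\{bz\le0\}}\le|\eta(b+z)-b|\le3m.
\]
\end{Lemma}
\begin{proof}
Both $\eta$ and $\zeta$ are $1$-Lipschitz. So the error
\[
e(b,z)=\eta(b+z)-b=z-\zeta(b+z)
\]
is nondecreasing in $z$, nonincreasing in $b$, and $1$-Lipschitz in each. On the axes, $e(b,0)=-\zeta(b)$ and $e(0,z)=\eta(z)$.

If $z\le0\le b$, then $e(b,z)\le\min\{e(b,0),e(0,z)\}=-m$. The case $b\le0\le z$ follows by oddness.

For the upper bound, let $t=\min\{|b|,|z|\}$. Moving to the nearer axis gives $|e(b,z)|\le m+t$, and
\begin{equation}\label{eq:min}
t=\zeta(t)+\eta(t)\le|\zeta(b)|+|\eta(z)|\le2m.
\end{equation}
Hence $|e(b,z)|\le3m$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:lq}}\label{sec:end}

Write $\eta_j=\eta_{\lambda_\self,j}$ and $\zeta_j(t)=t-\eta_j(t)$, and put
\[
s_j^2=\zeta_j(\beta_j^\star)^2+\bE\,\eta_j(\xi_j)^2,\qquad s=\Bigl(\sum_{j=1}^Ns_j^2\Bigr)^{1/2}.
\]
Apply Lemma~\ref{lem:scalar} with $b=\beta_j^\star$ and $z=\xi_j$. Then $\frac12s_j^2\le\bE m^2\le s_j^2$. Since $m$ is even in $z$ and $\xi_j$ is symmetric, $\bE[m^2\mathbf 1_{\{bz\le0\}}]\ge\frac12\bE m^2$. Hence $\frac14s_j^2\le\bE(\tilde\beta_j-\beta_j^\star)^2\le9s_j^2$. Summing over $j$, and using Proposition~\ref{prop:surrogate} with the triangle inequality in $L^2$, we obtain
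\begin{equation}\label{eq:final}
\tfrac12s-\sigma_\xi\le\bigl(\bE\|\hat\beta-\beta^\star\|_2^2\bigr)^{1/2}\le3s+\sigma_\xi.
\end{equation}
When $s\ge4\sigma_\xi$, the risk therefore lies between $s^2/16$ and $11s^2$. It remains to check that $s\asymp_qr_\star$.

Fix $j$, let $\kappa=\lambda_\self\sigma_j^{-q/2}$ and $\gamma=1/(q-1)$, and for $t\ge0$ put
\[
B(t)=\min\{t,\kappa t^{q-1}\},\qquad V(t)=\min\{t,(t/\kappa)^\gamma\}.
\]
Coordinate $j$ contributes $B(|\beta_j^\star|)^2+V(\sigma_\xi)^2$ to $r_\star^2$. By \eqref{eq:root}, the nonnegative numbers $\eta_j(t)$ and $\zeta_j(t)=\kappa\eta_j(t)^{q-1}$ add up to $t$. Both are at most $t$ and one of them is at least $t/2$, which gives
\[
B(t/2)\le\zeta_j(t)\le B(t),\qquad V(t/2)\le\eta_j(t)\le V(t).
\]
The first pair yields $|\zeta_j(\beta_j^\star)|\asymp_qB(|\beta_j^\star|)$. With $Z=|\xi_j|/\sigma_\xi$, the second yields
\begin{equation}\label{eq:moments}
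\min\{Z/2,(Z/2)^\gamma\}\,V(\sigma_\xi)\le|\eta_j(\xi_j)|\le\max\{Z,Z^\gamma\}\,V(\sigma_\xi).
\end{equation}
As $Z$ is the absolute value of a standard Gaussian variable, $\bE\,\eta_j(\xi_j)^2\asymp_qV(\sigma_\xi)^2$. Thus $s\asymp_qr_\star$. Together with Lemma~\ref{lem:cal}, this proves Theorem~\ref{thm:lq}.\qed

\section{Summary and Outlook}

For a suitable penalty level, twice the expected duality gap of the projection is the variance of a $1$-Lipschitz function. This fact and Lemma~\ref{lem:scalar} give \eqref{eq:final} at every noise level, and the condition $r_\star\ge C'\sigma_\xi$ serves only to absorb the additive term there. We do not know whether that condition can be dropped for the ellipsoid. The choice of sign uses the fact that only one constraint is dualized, so dualizing several constraints would require a further idea.

\appendix
\section{Proof of Theorem~\ref{thm:l1}}\label{app:l1}

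Now $p_\lambda(x)=(\eta_\lambda(x_j))_{j\le N}$. The functions $\eta_\lambda(t)$ and $t-\eta_\lambda(t)$ are again odd, nondecreasing in $t$ and continuous in $(\lambda,t)$.

If $p_0(y)=\Proj_K[y]$ lies in $T$, it equals $\hat\beta$. Otherwise $\Psi(\hat\beta)=0$, since $\Psi(\hat\beta)<0$ would make $\hat\beta$ a local, hence global, minimizer of $\|y-\cdot\|_2$ on $K$. Thus $\Psi(\hat\beta)=\min\{0,\Psi(p_0(y))\}$, and \eqref{eq:cal1} says that $\bE\Psi(p_\lambda(y))=\bE\Psi(\hat\beta)$.

The left side of \eqref{eq:cal1} is continuous and tends to $0$ as $\lambda\to\infty$. At $\lambda=0$ it is at least the right side, which is positive. It is strictly decreasing because $\bP(\lambda<|y_j|<\lambda+a)>0$ for all $\lambda\ge0$. So \eqref{eq:cal1} has a unique solution $\lambda\ge0$. The rest of the proof of Lemma~\ref{lem:cal}, and everything after it up to \eqref{eq:final}, applies word for word.

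It remains to compare $s$ with $r_\star$. Let $r_j^2$ be the $j$th term of \eqref{eq:rate1}. Since $|\beta_j^\star|\le a$, we have $|\zeta_j(\beta_j^\star)|=\min\{|\beta_j^\star|,\lambda_\self\}$. Also $\bE\,\eta_j(\xi_j)^2\le\sigma_\xi^2$. Hence
\[
s_j^2\le r_j^2\le s_j^2+\min\{|\beta_j^\star|^2,\sigma_\xi^2\}.
\]
Squaring \eqref{eq:min} and taking expectations gives
\begin{equation}\label{eq:small}
\bP(Z\ge\tfrac12)\min\{|\beta_j^\star|^2,\sigma_\xi^2/4\}\le4s_j^2.
\end{equation}
So $s$ and $r_\star$ agree up to absolute constants, and \eqref{eq:final} completes the proof.\qed

\section{Proof of Remark~\ref{rem:noise}}\label{app:noise}

Apart from symmetry, the Gaussian law was used in three ways.

\emph{Variance.} Inequality \eqref{eq:poincare} now holds with $C_{\mathrm P}\sigma_\xi^2$ on the right. So does Proposition~\ref{prop:surrogate}, and the additive term in \eqref{eq:final} becomes $\sqrt{C_{\mathrm P}}\,\sigma_\xi$.

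\emph{Moments.} The Poincar\'e inequality implies $\bP(Z>t)\le C_0\exp(-c_0t/\sqrt{C_{\mathrm P}})$ for all $t>0$, with absolute constants $c_0,C_0>0$ \cite[Section 4.4]{BGL14}. So each moment of $Z$ is bounded in terms of its order and $C_{\mathrm P}$. Since $\bE Z^2=1$, the Paley--Zygmund inequality gives $\bP(Z\ge\frac12)\ge9/(16\,\bE Z^4)$. This is all that is needed for integrability and for the use of \eqref{eq:moments} and \eqref{eq:small}.

\emph{The equation for $\lambda_\self$.} The left side of \eqref{eq:cal} is still strictly decreasing and the right side is still positive, because $\bP(y\ne0)>0$. The solution is $0$ if $y\in T$ almost surely. In that case $\eta_j(t)=t$, and we read $V(t)$ as $t$ and the second minimum in \eqref{eq:rate} as $\sigma_\xi^2$.

For \eqref{eq:cal1}, note that the support of $y_j$ is an interval: a smooth function of $y_j$ that varies only inside a gap would violate the Poincar\'e inequality. This interval is nondegenerate and symmetric about $\beta_j^\star$, and $|\beta_j^\star|\le a$. So the support of $|y_j|$ is an interval containing a point smaller than $a$. It therefore meets $(\lambda,\lambda+a)$ whenever $\bP(|y_j|>\lambda)>0$. Hence the left side of \eqref{eq:cal1} decreases strictly as long as it is positive, and the solution is unique.\qed

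\end{document}
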